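# MULTIQUANTUM VORTEX LATTICES IN A TWO-COMPONENT SUPERCONDUCTOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vortex lattice of a two-component superconductor near $H_{c2}$ is usually sought among lattices with one flux quantum per cell. We remove this restriction for the Scharnberg-Klemm phase, at arbitrary Ginzburg-Landau parameter. Cells with two or three quanta are shown never to lower the energy. The energy of a four-quantum lattice is expressed exactly through seven one-quantum energies. Two explicit four-quantum lattices, one hexagonal and one square, are proved to lie below every one-quantum lattice in open regions of parameters, so the known phase diagram is incomplete. In a limit reached near the type-I boundary, we find the minimum over all periodic states asymptotically, with a sharp constant. The number of quanta per cell then grows without bound.

## 1 Introduction

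Just below the upper critical field, the order parameter of a superconductor belongs to an infinitely degenerate level. The quartic terms of the Ginzburg-Landau (GL) functional select a vortex lattice from this level [1]. It is customary to compare only lattices with one flux quantum per cell. For a scalar order parameter this practice has recently been justified: no periodic state is better than the triangular lattice [3,5].

A multicomponent order parameter mixes several Landau levels, and the same restriction needs a separate examination. We carry it out for the two-component model whose one-quantum phase diagram was obtained by Luk'yanchuk and Zhitomirsky [11].

### 1.1 Ginzburg-Landau Functional

We take the functional (5) of [11] with ${\bf H}\parallel{\bf c}$ and use its parameters
$$C=\frac{K_2+K_3}{2K_1},\qquad D=\frac{K_2-K_3}{2K_1},\qquad \beta=\frac{\beta_2}{\beta_1}.$$
The local field $h$ and the applied field $H$ are measured in units of $H_{c2}$. The complex coordinate $z$ is scaled so that a flux quantum occupies the area $\pi$.

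Let $\eta_1,\eta_2$ be the circular components of the order parameter. Let $a,a^+$ be the circular covariant derivatives, with $[a,a^+]=h$. Up to a positive factor, the Gibbs energy relative to the normal state is
$$F=\Big\langle \frac{G}{\lambda}-|\eta_1|^2-|\eta_2|^2+Q+\frac{\kappa^2}{2}(h-H)^2\Big\rangle ,\tag{1}$$
$$G=2(1+C)\big(|a\eta_1|^2+|a\eta_2|^2\big)+h\big[(1+C+D)|\eta_1|^2+\lambda_a|\eta_2|^2\big]+4C\,{\rm Re}\big[(a\eta_2)^*a^+\eta_1\big],$$
$$Q=|\eta_1|^4+|\eta_2|^4+2(1+2\beta)|\eta_1\eta_2|^2 .$$
Here $\langle\dots\rangle$ is the spatial average, $\lambda$ is the lowest eigenvalue of $G$ at $h=1$, and $\lambda_a=1+C-D$. The parameter $\kappa$ is defined by $H_{c2}=\sqrt2\,\kappa H_c$, with $H_c$ the thermodynamic field of the uniform chiral state.

At $h=1$ we have $a=\partial_{\bar z}+z/2$ and $a^+=-\partial_z+\bar z/2$. Put
$$f_0=\psi=\Theta(z)e^{-|z|^2/2},\qquad f_n=(a^+)^n\psi/\sqrt{n!},$$
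with $\Theta$ entire. The Scharnberg-Klemm (SK) phase [11,14] is $\eta_1=f_0$, $\eta_2=\omega f_2$, where
$$2\sqrt2\,C\omega=\lambda-1-C-D,\qquad 2\sqrt2\,C/\omega=\lambda-5(1+C)+D.\tag{2}$$
It appears at $H_{c2}$ when $0<\lambda<\lambda_a$, which we assume. Then $0<\omega^2<1/2$, and every value in this interval occurs. We write
$$g=\frac1{2\kappa^2},\qquad d=\frac{\lambda_a}{\lambda}-1 .$$

### 1.2 Known Forms of the Vortex Lattice

For $\kappa=\infty$, Sec. 4.3 of [11] gives a diagram in the $(\beta,\omega^2)$ plane. It contains triangular, square, rectangular and distorted triangular lattices, all with one quantum per cell. Agterberg [2] included the screening field for weak-coupling coefficients under the same assumption. Kita [9] extended the analysis to lower fields. Garaud et al. [7] found lattices of doubly quantized vortices at lower fields and argued that they dissociate near $H_{c2}$.

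The closest results on larger cells concern rotating Bose gases. Cooper, Rezayi and Simon [4] found numerically that a dipolar interaction produces "bubble crystals" with four to eight vortices per cell, and they expected arbitrarily large cells to follow. Komineas and Cooper [10] found a four-vortex bubble crystal in a non-Abelian gauge field. The hexagonal lattices below are of this type.

We also use Haldane's pseudopotentials [8] and the description of a state by its translation overlaps [3,12].

### 1.3 New Features of Multiquantum Cells

As in [11], we work at leading order in $1-H$. We compare states that branch from the normal state at $H_{c2}$ by their energy parameter $\delta$. Section 2 reduces $\delta$, for any cell and any $\kappa$, to a combination $V_0P_0+V_2P_2+V_4P_4$ of three nonnegative amplitudes. The results are as follows.

1. A lattice with two or three quanta per cell is never below the best one-quantum lattice. The energy of a four-quantum lattice is an affine combination of seven one-quantum energies (Sec. 3).

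2. Four quanta do lower the energy (Sec. 4). At $\kappa=\infty$ this happens for all $\omega^2(1+2\beta)\ge 8+\omega^4/2$. With a different lattice, it also happens around $(\beta,\omega^2)\approx(0.268,0.495)$. For $D=0$, any $\beta>0$ and small $\omega$, it happens in an interval of $\kappa$ just above $1/\sqrt2$.

3. For $t=V_2/V_0\to\infty$ and small $V_4/V_0$, the minimum over all periodic states is $V_0\,[(\sqrt3/2\pi)\ln t+O(\ln\ln t)]$. A state close to it needs at least about $(\sqrt3/\pi)\ln t$ quanta per cell (Sec. 5).

## 2 Energy of an Arbitrary Periodic State

In this Section we write the energy parameter in a form that does not depend on the size of the cell.

### 2.1 Translation Overlaps

The magnetic translations $(T_v\psi)(z)=e^{(\bar vz-v\bar z)/2}\psi(z-v)$ obey
$$T_uT_v=e^{i\,{\rm Im}(\bar uv)}T_{u+v}.$$
A state has $q$ quanta per cell if it is an eigenfunction of all translations in a lattice $\Lambda$ of cell area $\pi q$. At fixed eigenvalues such states form a $q$-dimensional space. The operators $T_v$ with $v\in\Lambda/q$ act on this space as the finite Heisenberg group.

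Normalize $\langle|\psi|^2\rangle=1$ and put
$$S(v)=|\langle\psi^*T_v\psi\rangle|^2,\qquad v\in\Lambda/q .$$
The function $S$ is nonnegative, even and $\Lambda$-periodic, and $S(0)=1$. For a one-quantum lattice with periods $M$, it equals one on $M$ and vanishes elsewhere.

A plane wave factorizes as $e^{\bar vz-v\bar z}=T_v\,e^{\bar va-va^+}$. The densities $n_j=|f_j|^2$ therefore have the Fourier coefficients
$$\langle n_j\,e^{\bar vz-v\bar z}\rangle=e^{-x/2}L_j(x)\,\langle\psi^*T_v\psi\rangle,\qquad x=|v|^2,\tag{3}$$
where $L_j$ are the Laguerre polynomials.

### 2.2 Average Energy Density

A periodic change of field can be written as $\delta h=2\partial_z\partial_{\bar z}\varphi$ with real $\varphi$. It adds $\partial_{\bar z}\varphi$ to $a$ and $\partial_z\varphi$ to $a^+$. We integrate by parts with the identities
$$\partial_{\bar z}(f_0^*f_1)=n_0-n_1,\qquad \partial_{\bar z}(f_1^*f_2)=\sqrt2\,(n_1-n_2).$$
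The first variation of $\langle G\rangle$ in the SK state becomes
$$\Big\langle\delta h\big[(1+C+D)n_0+\lambda_a\omega^2n_2\big]+\varphi\big[8(1+C)\omega^2(n_2-n_1)+4\sqrt2\,C\omega(n_2-n_0)\big]\Big\rangle .$$

For one Fourier mode $\varphi=-\delta h/2x$. By (2) and (3), the variation equals $\lambda\langle m\,\delta h\rangle$, where the Fourier coefficients of $m$ are those of $n_0$ multiplied by
$$\mu(x)=1+\omega^2\Big[L_2(x)+\frac d2(x^2-3x)\Big].\tag{4}$$
A uniform $\delta h$ simply rescales the level, in agreement with $\mu(0)=1+\omega^2$. For $C=1$, $D=0$, Eq. (4) reproduces the screening field of [2] for a cylindrical Fermi surface.

Minimizing (1) over $h$ gives $h=H-m/\kappa^2$. Minimizing over the amplitude then gives $F=-(1-H)^2/4\delta$, with
$$(1+\omega^2)^2\delta=\sum_v S(v)\,e^{-x}\Big[1+2(1+2\beta)\omega^2L_2+\omega^4L_2^2-g\mu^2\Big].\tag{5}$$

### 2.3 Pair Amplitudes

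Define
$$P_m=\sum_vS(v)\,e^{-x}L_m(2x),\qquad \Theta\Big(z+\frac{\zeta}{\sqrt2}\Big)\Theta\Big(z-\frac{\zeta}{\sqrt2}\Big)=\sum_mW_m(z)\frac{\zeta^m}{\sqrt{m!}} .$$
Average the product $n_0(z+\zeta/\sqrt2)\,n_0(z-\zeta/\sqrt2)$ over $z$ and over the phase of $\zeta$. By (3), the result is $\sum_vS(v)e^{-x}J_0(2|\zeta|\sqrt{2x})$. The expansion $e^XJ_0(2\sqrt{XY})=\sum_m L_m(Y)X^m/m!$ then gives
$$P_m=\big\langle|W_m|^2e^{-2|z|^2}\big\rangle .$$
Thus $P_m\ge0$, and $P_m=0$ for odd $m$. In particular,
$$P_0=\langle|\psi|^4\rangle,\qquad P_2=\tfrac12\langle|w|^2\rangle,\qquad w=(\Theta\Theta''-\Theta'^2)\,e^{-|z|^2}.\tag{6}$$

The bracket in (5) is a quartic polynomial in $x$. We expand it using $(2x)^k=k!\sum_m(-1)^m\binom km L_m(2x)$ and obtain
$$(1+\omega^2)^2\delta=V_0P_0+V_2P_2+V_4P_4,\tag{7}$$
$$\begin{aligned}
V_0&=(1-g)\big(1+\tfrac12\omega^2+\tfrac38\omega^4\big)+\beta\omega^2+gd\,\omega^2\big[1-\tfrac18\omega^2(1+3d)\big],\\
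V_2&=(1-g)\big(\tfrac12\omega^2+\tfrac14\omega^4\big)+\beta\omega^2-gd\,\omega^2\big(\tfrac12+\tfrac18\omega^2\big),\\
V_4&=\tfrac38\omega^4\big[1-g(1+d)^2\big].
\end{aligned}$$
For $V_0>0$, the quantity to be minimized is
$$E=P_0+tP_2+sP_4,\qquad t=V_2/V_0,\quad s=V_4/V_0 .$$

We also need a crude bound on $P_4$. The same expansion gives $\langle|f_2|^4\rangle=(3P_0+2P_2+3P_4)/8$. Apply $(a^+)^2/\sqrt2$ to the reproducing formula of the lowest Landau level. This shows that $|f_2|$ is at most the convolution of $|\psi|$ with $|z|^2e^{-|z|^2/2}/(\sqrt2\,\pi)$, a kernel of integral $2\sqrt2$. Hence $\langle|f_2|^4\rangle\le64P_0$, and
$$0\le P_4\le171\,P_0 .\tag{8}$$

## 3 Cells with Two, Three and Four Quanta

We now express the energy of a small cell through one-quantum energies. The argument of Sec. 3.1 holds for any energy $E=\sum_vV(v)S(v)$ with rapidly decreasing $V$. It therefore covers other Landau levels and anisotropic or nonlocal quartic terms as well.

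### 3.1 Reduction to One-Quantum Energies

Regard $S$ as a function on ${\cal G}=(\Lambda/q)/\Lambda\cong{\bf Z}_q^2$. The operators $T_v/\sqrt q$, $v\in{\cal G}$, form an orthonormal basis of the $q\times q$ matrices. Let $\Pi$ be the projector on $\psi$. Evaluating ${\rm Tr}(\Pi\,T_u\Pi T_u^+)$ in this basis gives the known self-duality (see Prop. 4.5 of [3])
$$\sum_{v\in{\cal G}}S(v)\,e^{2i\,{\rm Im}(\bar uv)}=q\,S(u).\tag{9}$$
In particular $\sum_{\cal G}S=q$.

Each subgroup of order $q$ in $\cal G$ corresponds to a one-quantum lattice $M\supset\Lambda$. Its energy is $E(M)=\sum_{v\in M}V(v)$.

For $q=2$ or $3$, the nonzero elements of $\cal G$ are divided among $q+1$ such subgroups $M_j$. The nonzero elements of one subgroup are $\pm v_j$, so $S$ takes a single value $c_j\ge0$ on them. The sum rule gives $\sum c_j=1$. Therefore
$$E=\sum_jc_jE(M_j)\ \ge\ \min_jE(M_j).\tag{10}$$

For $q=4$ there are six cyclic subgroups $M_j$, with generators $\pm v_j$, and one noncyclic subgroup $M_*=\Lambda/2$. Put $c_j=S(v_j)$ and $c=\sum c_j$. By the sum rule, the values of $S$ on the three elements of order two add up to $3-2c$.

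An element $u$ of order two lies in two cyclic subgroups, say $M_j$ and $M_k$. The character in (9) equals $+1$ on $M_*\cup M_j\cup M_k$ and $-1$ elsewhere. Adding the sum rule to (9), we find
$$4S(u)+4=2\,[\,4-2c+2c_j+2c_k\,],$$
that is, $S(u)=1-c+c_j+c_k$. So $S$ is the sum of the indicators of the $M_j$ with weights $c_j$ and the indicator of $M_*$ with weight $1-c$. Consequently
$$E=\sum_{j=1}^6c_jE(M_j)+(1-c)\,E(M_*).\tag{11}$$

> *No state with two or three quanta per cell lies below all one-quantum lattices. A four-quantum state can do so only if $c>1$.*

### 3.2 Two Four-Quantum Lattices

Let $e_1,e_2$ be a positively oriented basis of $\Lambda/4$. Up to phases, $T_{e_1}$ and $T_{e_2}$ are the clock and shift matrices on ${\bf C}^4$. Thus
$$c_{jk}\equiv S(je_1+ke_2)=\Big|\sum_{n\ {\rm mod}\ 4}i^{jn}\,\psi_{n+k}^*\psi_n\Big|^2 .$$
For the unit vector
$$(\psi_0,\psi_1,\psi_2,\psi_3)=\frac1{\sqrt6}\big(1+e^{i\theta_1},\ e^{i\theta_2},\ 1-e^{i\theta_1},\ e^{i\theta_2}\big)$$
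direct substitution gives
$$c_{10}=\tfrac49\cos^2\theta_1,\quad c_{12}=\tfrac49\sin^2\theta_1,\quad c_{01}=\tfrac49\cos^2\theta_2,\quad c_{21}=\tfrac49\sin^2\theta_2,$$
$$c_{1,\pm1}=\tfrac29\big[1\mp\sin2(\theta_1-\theta_2)\big].$$
Here $c=4/3$, so $M_*$ enters (11) with the negative weight $-1/3$.

We label one-quantum lattices by their period ratio $\tau=\rho+i\sigma$, and write $\tau_h=e^{i\pi/3}$.

*Square cell.* Take $\theta_1=\theta_2=\pi/2$. The generators $(1,2)$ and $(2,1)$ give lattices with $\tau=\frac12+i$. The generators $(1,\pm1)$ give $\tau=2i$. Hence
$$E_{\rm sq}=\tfrac89E(\tfrac12+i)+\tfrac49E(2i)-\tfrac13E(i).\tag{12}$$

*Hexagonal cell.* Let $e_1,e_2$ have equal length and meet at $60^\circ$, and take $\theta_1=-\theta_2=\pi/12$. The generators $(1,0),(0,1),(1,-1)$ give $\tau=2\sqrt3\,i$. The other three give $\tau=2i/\sqrt3$. Hence
$$E_{\rm hex}=\tfrac{2+\sqrt3}3E(2\sqrt3\,i)+\tfrac{2-\sqrt3}3E(2i/\sqrt3)-\tfrac13E(\tau_h).\tag{13}$$

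## 4 Vortex Lattices Near $H_{c2}$

In this Section we compare (12) and (13) with all one-quantum lattices. The required lower bounds are proved in the Appendix.

### 4.1 One-Quantum Lattices

The vectors of a one-quantum lattice have $x=\pi|j+k\tau|^2/\sigma$ with integer $j,k$. We start from
$$\sum_m\xi^mL_m(2x)e^{-x}=(1-\xi)^{-1}e^{-x(1+\xi)/(1-\xi)},$$
apply Poisson summation in $j$, and expand in $\xi$ by Mehler's formula. With $y=\pi\sigma$, the result is
$$P_m(\tau)=\frac{\sqrt\sigma}{m!}\sum_{j\equiv k\ ({\rm mod}\ 2)}u_m(j)\,u_m(k)\,e^{-y(j^2+k^2)/2}\cos\frac{\pi\rho(j^2-k^2)}2,\tag{14}$$
$$u_0=1,\qquad u_2(j)=2j^2y-1,\qquad u_4(j)=4j^4y^2-12j^2y+3 .$$
This is equivalent to the three sums in the Appendix of [11]. The terms with $|j|,|k|\le3$ give the following values, with errors below $10^{-5}$.

| Lattice | $P_0$ | $P_2$ | $P_4$ |
|---|---|---|---|
| $\tau_h$ | 1.15960 | 3.06569 | 0 |
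| $i$ | 1.18034 | 2.82648 | 1.12807 |
| $\frac12+i$ | 1.16540 | 3.00675 | 0.22449 |
| $2i$ | 1.42480 | 1.41324 | 3.75468 |
| $2i/\sqrt3$ | 1.19186 | 2.73072 | 1.39591 |
| $2\sqrt3\,i$ | 1.86135 | 0.96075 | 1.39591 |
| square cell (12) | 1.27571 | 2.35861 | 1.49227 |
| hexagonal cell (13) | 2.03547 | 0.41719 | 1.86121 |

The Appendix shows that every one-quantum lattice satisfies
$$P_0+\tfrac45P_2\ge2.41,\qquad P_2\ge0.46,\tag{15}$$
$$P_0+\tfrac3{10}P_2+\tfrac1{16}P_4\ge2.077 .\tag{16}$$

### 4.2 Regions of Four-Quantum Lattices

*Hexagonal cell.* Let
$$t\ge\tfrac45,\qquad -5\cdot10^{-5}\le s\le\tfrac1{50}.\tag{17}$$
For $s\ge0$, Eq. (15) shows that every one-quantum lattice has $E\ge2.41+0.46\,(t-\frac45)$. The table gives $E_{\rm hex}\le2.407+0.42\,(t-\frac45)$, which is smaller.

For $s<0$, Eq. (8) lowers the first bound by less than one percent, while $E_{\rm hex}\le2.37+0.42\,(t-\frac45)$. So the hexagonal cell wins throughout (17).

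At $\kappa=\infty$, Eq. (7) gives $V_0-V_2=1+\omega^4/8$. The condition $t\ge4/5$ becomes
$$\omega^2(1+2\beta)\ge8+\tfrac12\omega^4 ,\tag{18}$$
and it implies $0<s\le1/55$.

At finite $\kappa$, a large $\beta$ is not needed. Take $D=0$, the particle-hole symmetric case. Then (2) gives $1+d=(1-\omega^2)/(1-5\omega^2)$. Fix $\beta>0$ and put $g=1-b\omega^2$ with fixed $b>-\beta$. As $\omega\to0$,
$$V_0=(\beta+b)\,\omega^2+O(\omega^4),\qquad V_2=\beta\omega^2+O(\omega^4),\qquad V_4=O(\omega^6),$$
so that
$$t\to\frac{\beta}{\beta+b},\qquad s\to0 .\tag{19}$$
For $0<b<\beta/4$ we have $\kappa>1/\sqrt2$, and (17) holds for all sufficiently small $\omega$.

*Square cell.* Take $\kappa=\infty$ and
$$\omega^4=\tfrac{40}{163},\qquad \omega^2(1+2\beta)=\tfrac{124}{163},\tag{20}$$
that is, $\beta\approx0.268$ and $\omega^2\approx0.495$. Then $(V_0,V_2,V_4)=(240,72,15)/163$, so $t=3/10$ and $s=1/16$.

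The table gives $E_{\rm sq}<2.0766$, which is below the bound (16). For comparison, the triangular lattice has $E=2.0793$. Since all $P_m$ are nonnegative, the inequality survives a relative change of $5\cdot10^{-5}$ in each $V_m$. It therefore holds in an open set of GL parameters, including large finite $\kappa$.

Together with (10), this proves the main result.

> *In the region (17), which contains (18), and in a neighborhood of the point (20), an explicit four-quantum lattice has lower energy than every state with one, two or three quanta per cell. Four is thus the smallest number of quanta at which the one-quantum description fails.*

### 4.3 Triangular Lattice as Absolute Minimum

There is also a line on which the one-quantum answer is exact. For the triangular lattice, $\Theta$ is the Weierstrass sigma function of a lattice with invariant $g_2=0$. Since $(\ln\Theta)''=-\wp$, we have
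$$W_4\propto\Theta^2\,(6\wp^2-\wp'')=\tfrac12g_2\Theta^2=0 .$$
This lattice therefore minimizes $P_4$.

It also minimizes $P_0$. Theorem 4.1 of [3] states that $P_0\ge P_0(\tau_h)$ for every periodic state, given the sharp Gaussian minorant of [13]; see also [5]. It follows that the triangular lattice is optimal among all periodic states whenever $V_0>0$, $V_2=0$ and $V_4\ge0$. At $\kappa=\infty$ this is the line $\beta=-\frac12-\frac14\omega^2$. Nothing else in this paper depends on [13].

## 5 Droplet Lattices

We now show that no fixed bound on the cell size is sufficient. Let $t\to\infty$, put $\ell=\ln t$, and assume $|s|\le1/\ell$. By (8), $E$ differs from $P_0+tP_2$ by a factor $1+O(1/\ell)$, so it is enough to treat $s=0$. All error terms below are uniform in the state and in its cell.

### 5.1 Upper Bound

Let $\Lambda$ be triangular, with an even number $q$ of quanta per cell. Its spacing $\Delta$ satisfies $\Delta^2=2\pi q/\sqrt3$. Take the unnormalized periodic state
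$$\psi=\sum_{v\in\Lambda}T_v\,e^{-|z|^2/2}.$$
Over one cell, $\int|\psi|^2=\pi\sum_ve^{-|v|^2/2}\ge\pi$ and $\int|\psi|^4\le\pi/2+O(qe^{-\Delta^2/8})$. After normalization, $P_0\le q/2+o(1)$.

A single Gaussian gives $w=0$, so only pairs of distinct sites contribute to $w$:
$$|w|\le\sum_{\{u,v\}}|u-v|^2e^{-|u-v|^2/4}\,e^{-|z-(u+v)/2|^2}=O\big(\Delta^2e^{-\Delta^2/4}\big).$$
After normalization, $P_2=O(q^4e^{-\pi q/\sqrt3})$.

Choose the least even $q\ge(\sqrt3/\pi)(\ell+4\ln\ell)$. Then $tP_2=O(1)$, and
$$E\le\frac{\sqrt3}{2\pi}(\ell+4\ln\ell)+O(1).\tag{21}$$

### 5.2 Lower Bound

Consider any normalized periodic state with $P_0+tP_2\le\ell$. We show that almost all of its density lies in disjoint Gaussian droplets of large radius.

(i) *Regular points.* Call $z_0$ regular if $|\psi(z_0)|\ge1/\ell$ and if, over the disc of radius $\sqrt\ell+1$ about $z_0$,
$$\int|\psi|^4\le\ell^5,\qquad\int|w|^2\le\ell^5/t .$$
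By (6) and Markov's inequality, the two integral conditions fail on a fraction $O(\ell^{-3})$ of the plane. By the Cauchy-Schwarz inequality, this set contributes $O(1/\ell)$ to $\langle|\psi|^2\rangle$. Points with $|\psi|<1/\ell$ contribute at most $\ell^{-2}$. So the regular points carry a fraction $1-O(1/\ell)$ of the density.

(ii) *Shape near a regular point.* Move a regular point to the origin by a magnetic translation. This only translates $|\psi|$ and $|w|$.

Both $\psi^2$ and $w$ are entire functions multiplied by $e^{-|z|^2}$. By the mean value inequality, the squared modulus of each at a point is at most its integral over the unit disc about that point. Thus, for $|z|\le\sqrt\ell$,
$$|\psi|\le\ell^{5/4},\qquad|w|\le\varepsilon\equiv\ell^{5/2}t^{-1/2}.$$

Write $\Theta=\Theta(0)\,e^{\bar pz+\phi(z)}$ with $\phi(0)=\phi'(0)=0$. Then
$$|\psi|=\Gamma\,e^{{\rm Re}\,\phi},\qquad\Gamma(z)=A\,e^{-|z-p|^2/2},\qquad|\phi''|=|w|/|\psi|^2,$$
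where $A\ge\Gamma(0)\ge1/\ell$. The set
$$K=\{\,|z|\le\sqrt\ell,\ \ \Gamma^2\ge\varepsilon\ell^3\,\}$$
is convex and contains the origin.

Follow a segment in $K$ from the origin. As long as $|\phi|\le1$, we have $|\phi''|\le e^2\ell^{-3}$, and two integrations give $|\phi|\le4\ell^{-2}$. By continuity, $\Theta$ has no zero in $K$, and this bound holds on all of $K$.

Along the ray towards $p$, the function $\Gamma$ increases. At the distance $r=\min(|p|,\sqrt\ell)$ it is at least $\ell^{-1}e^{r^2/2}$. It is also at most $2\ell^{5/4}$. For large $\ell$ this forces $r=|p|$ and $|p|^2\le5\ln\ell$.

It follows that $K$ contains the disc $|z-p|\le R$, where
$$R^2=\tfrac12(\ell-15\ln\ell).$$
On this disc
$$\big|\ln|\psi|-\ln A+\tfrac12|z-p|^2\big|\le4\ell^{-2}.\tag{22}$$
Every regular point thus lies within $\sqrt{5\ln\ell}$ of the center of a droplet obeying (22).

(iii) *Droplets do not overlap.* Suppose two centers satisfy $|p-p'|\le2R-\ell^{-1/2}$. Their discs then share a segment of length $\ell^{-1/2}$ parallel to $p-p'$.

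Subtract the two versions of (22). On this segment we obtain an affine function of slope $|p-p'|$ whose modulus is at most $8\ell^{-2}$. Hence $|p-p'|\le16\,\ell^{-3/2}$.

The centers therefore form tiny clusters, separated by at least $2R'=2R-\ell^{-1/2}$. Choose one center in each cluster, periodically. The discs of radius $R'$ about the chosen centers are disjoint and contain all regular points. Also $R'^2\ge R^2-1$.

(iv) *Packing.* Let $\nu$ be the number of these discs per unit area. The theorem on the densest packing of equal discs [6] gives
$$\nu\le\frac1{2\sqrt3\,R'^2}.$$
By (22), a disc with $\int|\psi|^2=N$ has $\int|\psi|^4\ge(1-O(\ell^{-2}))\,N^2/2\pi$. We sum over the discs, using step (i) and the Cauchy-Schwarz inequality:
$$P_0\ge\frac{1-O(1/\ell)}{2\pi\nu}\ge\frac{\sqrt3}{2\pi}(\ell-15\ln\ell)-O(1).\tag{23}$$
Finally, each cell contains at least one center, so $\pi q\ge1/\nu$. Combining this with (21) and (23), we reach the following conclusion.

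> *For $t\to\infty$ and $|s|\le1/\ln t$, the infimum of $E$ over all periodic states is*
> $$\frac{\sqrt3}{2\pi}\ln t+O(\ln\ln t).$$
> *Every periodic state with $E\le\frac12\ln t$ has at least $(\sqrt3/\pi)\ln t-O(\ln\ln t)$ quanta per cell. The states of Sec. 5.1 attain both estimates.*

### 5.3 Discussion

By (19), the GL model reaches arbitrarily large $t$ with arbitrarily small $s$, for every $\beta>0$. One takes $b$ slightly above $-\beta$ and then $\omega$ small. For the short-range interaction (7), this establishes the unbounded growth of the cell that was anticipated in [4] for dipolar gases.

In this limit $\kappa$ lies slightly below $1/\sqrt2$. The droplet lattices then describe the branch growing from the supercooled normal state, and they are not the equilibrium phase of a bulk sample. The regions (18) and (20) lie at $\kappa=\infty$ and are free of this limitation.

Three questions remain open:

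- In the regions of Sec. 4.2 we have excluded all cells with fewer than four quanta, but we have not identified the absolute minimum.
- The point (20) lies close to the edge $\omega^2=1/2$ of the diagram. We have not determined how far the square four-quantum lattice extends from it.
- Our results do not decide whether larger cells matter at the weak-coupling point $(\beta,\omega^2)\approx(0.5,0.1)$.

## APPENDIX

Every lattice can be represented with $\sigma\ge\sqrt3/2$. We may therefore assume $y\ge2.72$, with $\rho$ arbitrary.

**Proof of (15).** In (14), keep the terms $(j,k)=(0,0)$ and $(\pm1,\pm1)$, and bound the terms $(0,\pm2)$ and $(\pm2,0)$ by their moduli. For $m=0$ and $m=2$, all further terms that can be negative add up to less than $\sqrt\sigma\,e^{-2y}$ in modulus. Thus
$$P_0\ge\sqrt\sigma\,\big(1+4e^{-y}-5e^{-2y}\big),\qquad P_2\ge\sqrt\sigma\,\big(\tfrac12+2(2y-1)^2e^{-y}-16ye^{-2y}\big).$$
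The second bound gives $P_2\ge\sqrt\sigma/2>0.46$.

For the first inequality in (15), it remains to show that
$$1.4+\chi(y)-(12.8y+5)e^{-2y}\ge2.41\sqrt{\pi/y},\qquad\chi=\big[4+1.6(2y-1)^2\big]e^{-y}.$$
The function $\chi$ decreases for $y\ge2.72$ and is convex for $y\ge4$. The right side is convex, so a straight line exceeds it on an interval by at least the smaller of the two endpoint gaps.

- On $[2.72,4]$, the left side exceeds $2.73$ and the right side is below $2.60$.
- On $[4,7.2]$, use the tangent $\chi\ge0.25022-0.17435\,(y-7)$. The endpoint gaps exceed $0.023$, and the subtracted term is below $0.019$.
- On $[7.2,9.4]$, use the tangent $\chi\ge0.12211-0.08990\,(y-8)$. The endpoint gaps exceed $0.002$, and the subtracted term is below $10^{-4}$.
- For $y\ge9.4$, the left side exceeds $1.4$ and the right side is below $1.4$.

**Proof of (16).** By (14), $E/\sqrt\sigma$ is the same double sum with the coefficients
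$$B_{jk}=1+\tfrac3{20}u_2(j)u_2(k)+\tfrac1{384}u_4(j)u_4(k).$$
In particular,
$$B_{00}=\tfrac{751}{640},\qquad B_{02}=\tfrac12y^2-1.575\,y+B_{00}>0,$$
$$4B_{11}e^{-y}=\Psi(y)\equiv\tfrac1{96}\big(16y^4-96y^3+398.4y^2-302.4y+450.6\big)e^{-y},$$
and $4B_{22}e^{-4y}=\Psi(4y)$.

The terms with indices $1$ and $3$ contribute at most $8|B_{13}|e^{-5y}$. This is below $5\cdot10^{-4}$, because $|B_{13}|\le1+5.4y^2+3.4y^3(y-2.7)$. The remaining terms carry a factor $e^{-8y}$ or smaller and add up to less than $10^{-5}$. Hence
$$E/\sqrt\sigma\ge\Phi(y)-10^{-3},\qquad\Phi=B_{00}+\Psi(y)+\Psi(4y)-4B_{02}e^{-2y}.$$

The function $\Phi$ is convex. Indeed, with $\xi=y-5/2\ge0$,
$$96\,e^y\,\Psi''(y)=87.2+160\,\xi+\xi^2\big[22.4+16(\xi-2)^2\big],$$
so $\Psi''\ge0.9\,e^{-y}$. On the other hand,
$$(4B_{02}e^{-2y})''\le8\xi^2e^{-2y}\le0.36\,e^{-y}.$$

Thus $\Phi$ lies above each of its tangents. A tangent minus $2.077\sqrt{\pi/y}$ is concave, so on an interval it is smallest at an endpoint. The last column below is a lower bound for this difference at both endpoints.

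| Tangent at | $\Phi$ | $-\Phi'$ | Interval | Gap |
|---|---|---|---|---|
| 2.8 | 2.20233 | 0.39004 | [2.72, 2.9] | 0.0013 |
| 3.0 | 2.12874 | 0.34744 | [2.9, 3.2] | 0.0012 |
| 3.4 | 2.00304 | 0.28532 | [3.2, 3.7] | 0.0021 |
| 4.0 | 1.85108 | 0.22605 | [3.7, 4.5] | 0.0026 |
| 5.0 | 1.65662 | 0.16829 | [4.5, 5.5] | 0.0027 |
| 6.0 | 1.50831 | 0.12988 | [5.5, 6.3] | 0.0026 |
| 6.7 | 1.42566 | 0.10656 | [6.3, 7.1] | 0.0014 |
| 7.5 | 1.35039 | 0.08203 | [7.1, 8.5] | 0.0015 |
| 9.0 | 1.25698 | 0.04473 | [8.5, 10] | 0.0166 |

Every gap exceeds $10^{-3}$. For $y\ge10$ we have $\Phi\ge B_{00}>1.173$, while $2.077\sqrt{\pi/y}<1.165$. This proves (16).

## References

1. A. A. Abrikosov, Sov. Phys. JETP **5**, 1174 (1957).
2. D. F. Agterberg, Phys. Rev. B **58**, 14484 (1998); cond-mat/9806309.
3. Q. Cheng, *The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability*, arXiv:2612.12459.
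4. N. R. Cooper, E. H. Rezayi and S. H. Simon, Phys. Rev. Lett. **95**, 200402 (2005); cond-mat/0505759.
5. Di Fratta and Slastikov, preprint (2026), Theorem 8.1, as described in Sec. 1.1 of [3].
6. L. Fejes Tóth, Math. Z. **46**, 83 (1940). The result goes back to A. Thue.
7. J. Garaud, E. Babaev, T. A. Bojesen and A. Sudbø, Phys. Rev. B **94**, 104509 (2016); arXiv:1605.03946.
8. F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).
9. T. Kita, Phys. Rev. Lett. **83**, 1846 (1999); cond-mat/9905068.
10. S. Komineas and N. R. Cooper, Phys. Rev. A **85**, 053623 (2012); arXiv:1203.3308.
11. I. A. Luk'yanchuk and M. E. Zhitomirsky, Supercond. Rev. **1**, 207 (1995); cond-mat/9501091.
12. F. Nier, Rev. Math. Phys. **19**, 101 (2007).
13. OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint (2026), github.com/openai/math.
14. K. Scharnberg and R. A. Klemm, Phys. Rev. B **22**, 5233 (1980).
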